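\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[margin=3.2cm]{geometry}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{point}[definition]{}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
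\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Fl}{Fl}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\section*{Diffeomorphism groups of locally semianalytic sets}
\end{center}

\begin{abstract}
\noindent
We call a closed set $M\subseteq\R^n$ locally semianalytic if it is described by analytic inequalities in suitable smooth local coordinates. All $\sigma$-compact locally polyhedral manifolds are of this form. We show that the diffeomorphism group of $M$ is an $L^1$-regular Lie group in its natural $C^\infty$-topology and satisfies an exponential law. The set $M$ need not be compact, locally convex or of pure dimension. The statement becomes false for compact subanalytic sets, and also for general convex bodies.
\end{abstract}

\section{Introduction and statement of results}

Diffeomorphism groups of manifolds are basic examples of infinite-dimensional Lie groups (cf.\ \cite{KM,Milnor}). Charts are harder to find when the underlying space is singular. Gl\"ockner and Neeb \cite{GN2} treated those diffeomorphisms of a convex body which fix the boundary pointwise. For the full group of a large class of closed domains, Michor \cite{Michor} describes a Fr\"olicher structure, which does not provide charts. Gl\"ockner \cite{G} made the full group of a convex polytope a regular Lie group, and announced a Lie group structure for paracompact locally polyhedral manifolds. For every \emph{compact} locally polyhedral manifold $M$, Jakob \cite[Theorem 1.2]{J} proved that $\Diff^\infty(M)$ is an $L^1$-regular Lie group with an exponential law; it carries the compact-open $C^\infty$-topology. Here we drop compactness and replace the affine inequalities by arbitrary Boolean combinations of analytic ones, keeping all of these conclusions.

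\begin{definition}\label{def}
A closed set $M\subseteq\R^n$ is \emph{locally semianalytic} if $\R^n$ is covered by $C^\infty$-charts $\varphi\colon U\to V\subseteq\R^n$ such that $\varphi(M\cap U)$ is semianalytic in $V$. The chart changes need not be analytic.
\end{definition}

Every $\sigma$-compact locally polyhedral manifold, and so every $\sigma$-compact manifold with corners, is such a set (Lemma \ref{emb}). Other examples are finite simplicial complexes, the cone of positive semidefinite matrices, and real algebraic or analytic sets with arbitrary singularities.

A map on $M$ is \emph{smooth} if it extends smoothly to $\R^n$. We give $C^\infty(M,\R^n)$ the quotient Fr\'echet topology, and its compactly supported part $C_c^\infty(M,\R^n)$ the usual direct limit topology. Let $\cC(M)$ be the set $C^\infty(M,\R^n)$, considered as a manifold in which the cosets of $C_c^\infty(M,\R^n)$ are open. For compact $M$, this is just the Fr\'echet space. Let $\Diff^\infty(M)\subseteq\cC(M)$ be the group of smooth bijections of $M$ with smooth inverse, and $\g$ the space of compactly supported stratified vector fields on $M$ (Definition \ref{strata}).

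\begin{theorem}\label{main}
Let $M\subseteq\R^n$ be locally semianalytic. With the topology induced by $\cC(M)$, the group $\Diff^\infty(M)$ is a Lie group modeled on $\g$, and it is $L^1$-regular in the sense of \cite{G15}. Its manifold structure is uniquely determined by the following exponential law. If $l\in\N_0\cup\{\infty\}$ and $L$ is a $C^l$-manifold, possibly with rough boundary, then $g\colon L\to\Diff^\infty(M)$ is $C^l$ if and only if it is $C^l$ as a map to $\cC(M)$.
\end{theorem}

For a compact locally polyhedral manifold, the last condition says that $(x,y)\mapsto g(x)(y)$ is $C^{l,\infty}$ (see \cite{AS}), so \cite[Theorem 1.2]{J} is a special case. The assertion about the topology is an essential part of the theorem. It implies that $\Diff^\infty(M)$ is locally contractible in the $C^\infty$-topology.

The charts in \cite{J} come from a spray tangent to the strata. There is no such spray for the cone $x^2+y^2\le z^2$, whose boundary has unbounded second fundamental form. Our construction starts instead with a linear result. Let $S_0,\dots,S_n$ be the strata of $M$, let $\wt\g\subseteq C_c^\infty(\R^n,\R^n)$ consist of the vector fields tangent to all of them, and write $\|\cdot\|_k$ for the $C^k$-norm. ``Admissible'' maps (Definition \ref{adm}) are continuous, preserve smooth curves and have a locality property.

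\begin{proposition}\label{lin}
There is an admissible linear projection $P$ of $C_c^\infty(\R^n,\R^n)$ onto $\wt\g$ with the following properties for each bounded open set $W$ and all $X$ supported in $W$.
\begin{itemize}
\item[\rm(a)] There are finitely many $f_\nu\in C_c^\infty(\R^n)$, each vanishing on a stratum $S_{d_\nu}$, and for every $k$ there are $k'$ and $C$, such that
\[\|X-PX\|_k\le C\max_\nu\|Xf_\nu-\phi_\nu\|_{k'}\]
whenever the smooth functions $\phi_\nu$ vanish on $S_{d_\nu}$.
\item[\rm(b)] There are $k_1\ge2$ and $\wt\g$-valued linear operators $P_\theta$, $\theta\ge1$, such that
\[\|P_\theta X\|_l\le C_l\theta^{l+1}\|X\|_{k_1}\ \text{ for all }l,\qquad \|P_\theta X-PX\|_0\le C\theta^{-30}\|X\|_{k_1}.\]
\end{itemize}
All these data are independent of $X$.
\end{proposition}

No bound for $k'$ in terms of $k$ is needed. An iteration of Nash--Moser type (cf.\ \cite{Ham}), based on the interpolating vector fields of Gelfreich and Vieiro \cite{GV}, gives a contraction.

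\begin{proposition}\label{con}
There is an admissible map which assigns to each $g$ near $\id$ in $\Diff^\infty(M)$ a smooth path $H_t(g)$ in $\Diff^\infty(M)$, with $H_t(g)=\id$ for $t\le0$, $H_t(g)=g$ for $t\ge1$, and $H_t(\id)=\id$.
\end{proposition}

We then obtain a chart by a non-linear version of the Eilenberg swindle and of Pe\l czy\'nski's decomposition method. We do not claim that it extends to a submanifold chart, as in \cite[Proposition 1.4]{J}.

Our last result shows that ``semianalytic'' can be replaced neither by ``subanalytic'' nor by ``convex''. It also shows that the $C^k$-version of the polyhedral theorem \cite[Proposition 5.1(a)]{J} does not carry over.

\begin{proposition}\label{sharp}
\begin{itemize}
\item[\rm(a)] There is a compact subanalytic set $M$ such that $\Diff^\infty(M)$ is not locally connected in the $C^\infty$-topology.
\item[\rm(b)] There is a convex body $M\subseteq\R^2$ with the same property.
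\item[\rm(c)] For each $k\in\N$ there is a semialgebraic convex body $M\subseteq\R^2$ such that $\Diff^k(M)$ has no manifold structure whose $C^l$-curves are, for $l=0,1$, exactly those $g$ for which $(t,y)\mapsto g_t(y)$ is $C^{l,k}$.
\end{itemize}
\end{proposition}

\section{Preliminaries and basic facts}

Differentiability on locally convex spaces is understood as in \cite{GN,J}. We put $\|f\|_{l,W}=\max_{i\le l}\sup_W|D^if|$ and omit $W$ if $W=\R^n$. By \emph{interpolation} we mean the inequality $\|f\|_l\le C\|f\|_0^{1/2}\|f\|_{2l}^{1/2}$, valid on $\R^n$, on balls and on boxes. The time-one map of a vector field $X$ is $\exp X$. For bounded open $U$, let $\F(U)$ be the Fr\'echet space of smooth functions on $\R^n$ which are flat at each point outside $U$.

\begin{point}\label{VW}
Let $s$ be the space of rapidly decreasing sequences. The spaces $s\times s$, $s\widehat\otimes s$, $\F(Q)$ and $C^\infty(\overline Q)$, for an open box $Q$ of positive dimension, are isomorphic to $s$. A Fr\'echet space whose seminorms have unit balls $B_0\supseteq B_1\supseteq\cdots$ has \emph{property} $(\Omega)$ if
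\[\forall p\ \exists q\ \forall l\ \exists C,a\ \forall\theta\ge1\colon\quad B_q\subseteq C\theta^aB_l+\theta^{-1}B_p.\]
This passes to finite products and to quotients. By the Vogt--Wagner theorem, a continuous linear surjection of nuclear Fr\'echet spaces has a continuous linear right inverse if its kernel has $(\Omega)$ and its range is isomorphic to a subspace of $s$ (see \cite{VW,MV}).
\end{point}

\subsubsection*{Semianalytic sets and stratified vector fields}

\begin{point}\label{facts}
\emph{Definable} means definable in the o-minimal structure $\R_{\rm an}$. We use analytic cell decomposition, triangulation and Hironaka's uniformization theorem (see \cite{BM88,DM}). We use \L ojasiewicz's inequality in this form: a continuous definable function on a bounded, locally closed definable set $Y$ is $O(\dist(\cdot,\overline Y\setminus Y)^{-\alpha})$ for some $\alpha$. In particular, definable analytic functions on $U$ multiply $\F(U)$ continuously into itself. We also need the following facts.
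\begin{itemize}
\item[(a)] Let $Y$ be closed and semianalytic with $\dim Y\le d$. The points near which $Y$ is a $d$-dimensional $C^\infty$-submanifold form a semianalytic set and an analytic submanifold. The remaining points form a closed semianalytic set of dimension $<d$ (\cite{Loj,Tamm}, cf.\ \cite[\S7]{BM88}).
\item[(b)] A semianalytic germ of dimension $d$ lies in a complex analytic germ of complex dimension $d$ (\cite{Loj}, \cite[\S2]{BM88}).
\item[(c)] If $Y$ is closed and semianalytic in an open set $V$, then the restriction $C^\infty(V)\to C^\infty(Y)$ has a continuous linear right inverse \cite{BS}.
\item[(d)] Let $\Omega\subseteq\C^n$ be open and definable. Consider the ideal sheaf of a definable analytic subset of $\Omega$, or the kernel sheaf of a matrix of definable holomorphic functions on $\Omega$. On each member of some finite definable open cover of $\Omega$, this sheaf is generated by finitely many definable holomorphic sections (\cite[\S11]{PS}, see also \cite[\S2]{BBT}).
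\end{itemize}
\end{point}

\begin{definition}\label{strata}
Put $M_n=M$. Let $S_d$ be the set of points near which $M_d$ is a $d$-dimensional $C^\infty$-submanifold, and $M_{d-1}=M_d\setminus S_d$. By \ref{facts}(a), the \emph{strata} $S_d$ partition $M$ and are semianalytic in the charts of Definition \ref{def}. We call $X\in C^\infty(M,\R^n)$ \emph{stratified} if $X(x)\in T_xS_d$ for all $d$ and $x\in S_d$. Thus $\g=\wt\g|_M$.
\end{definition}

A diffeomorphism of $\R^n$ preserving $M$ preserves each $S_d$. Conversely, the flow of a smooth curve in $\wt\g$ preserves each $M_d$. This follows by induction on $d$, since $S_d$ is a closed submanifold of $\R^n\setminus M_{d-1}$.

\begin{lemma}\label{emb}
A $\sigma$-compact locally polyhedral manifold $M$ of dimension $m$ can be identified with a locally semianalytic set. The two spaces $C^\infty(M)$ agree as Fr\'echet spaces, and the strata $S_{m-i}$ are the sets $\partial_iM$ of \cite{J}.
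\end{lemma}

\begin{proof}
As $M$ has covering dimension $m$, it has a locally finite atlas consisting of $m+1$ families of charts with pairwise disjoint domains. After translating the images, each family defines an injective map $\varphi_c\colon U_c\to\R^m$. Take a partition of unity $(\chi_c)$ subordinate to $(U_c)$ and a proper smooth function $p$. Then $(p,(\chi_c,\chi_c\varphi_c)_c)$ is a proper injective immersion into some $\R^n$. In a small chart it extends, by Whitney's extension theorem, to an embedding of an open subset of $\R^m$. Hence its image is locally diffeomorphic in $\R^n$ to a polytope times $\{0\}$.

Whitney's theorem and the open mapping theorem identify the function spaces. For $d<m$, the $d$-faces of an $m$-dimensional polytope through a point of a lower-dimensional face span $\R^m$. So the $d$-skeleton is not a manifold at such a point, which gives the last assertion.
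\end{proof}

\subsubsection*{Admissible maps}

\begin{definition}\label{adm}
Let $F=\bigoplus_jF_j$ and $F'=\bigoplus_iF'_i$ be countable locally convex direct sums of Fr\'echet spaces, and let $Y\subseteq F$, $Y'\subseteq F'$ be subsets containing $0$. A germ at $0$ of a map $f\colon Y\to Y'$ with $f(0)=0$ is \emph{admissible} if:
\begin{itemize}
\item[(i)] $f$ takes smooth curves with values in $Y$ to smooth curves;
\item[(ii)] the component $f_i(y)$ depends only on $(y_j)_{j\in J_i}$, where the sets $J_i$ are finite and each $j$ lies in only finitely many of them;
\item[(iii)] $f_i(y)$ is a continuous function of $(y_j)_{j\in J_i}$.
\end{itemize}
We write $Y\approx Y'$ if there are mutually inverse admissible germs between $Y$ and $Y'$.
\end{definition}

Admissible germs are stable under composition and products. They are continuous, since countable direct sums carry the box topology.

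\begin{lemma}\label{auto}
If $Y$ is the image of an admissible linear projection of $F$, then {\rm(i)} and {\rm(ii)} imply {\rm(iii)}, possibly with larger sets $J_i$, and $f$ is smooth near $0$.
\end{lemma}

\begin{proof}
Composing with the projection, we may assume that $f$ is defined on an open box in $F$. Each $f_i$ is then a map on an open subset of a Fr\'echet space which preserves smooth curves, and so is smooth \cite{KM,GN}. Now $f$ is the composition of the continuous linear map $y\mapsto((y_j)_{j\in J_i})_i$ with $\bigoplus_if_i$, which is smooth by \cite[Proposition 7.1]{G03}.
\end{proof}

\begin{point}\label{paths}
Choose a locally finite family $\chi_i\in C_c^\infty(\R^n)$ with $\sum\chi_i^2=1$. We embed spaces of compactly supported functions on $\R^n$ or $M$, possibly with further variables in $[0,1]$, into direct sums by $f\mapsto(\chi_if)_i$. This has the left inverse $(f_i)\mapsto\sum\chi_if_i$. Admissibility does not depend on the choice of the $\chi_i$. If $E_i$ are local extension operators as in \ref{facts}(c), then $Ef=\sum\chi_iE_i(\chi_if)$ is an admissible linear extension operator from $M$ to $\R^n$.

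Let $G$ be the group of compactly supported diffeomorphisms of $M$, and $\wt G$ the group of compactly supported diffeomorphisms of $\R^n$ which preserve $M$. We embed both by $g\mapsto g-\id$. For $g\in G$ near $\id$, the map
\[\wt g=\id+E(g-\id)\]
belongs to $\wt G$. Composition, inversion and the formation of flows are admissible on $\R^n$. By extension and restriction, they are admissible on $M$ as well. Conjugation by $\psi\in\Diff^\infty(M)$ is also admissible on $G$, since $\psi$ and $\psi^{-1}$ extend smoothly and preserve locally finite families in $M$.

Let $\cP$ be the set of smooth paths $\gamma\colon\R\to G$ which equal $\id$ for $t\le0$ and are constant for $t\ge1$. Let $\cX$ be the space of smooth curves $\R\to\g$ supported in $[0,1]$. Passing from $\gamma$ to its \emph{velocity} $\dot\gamma_t\circ\gamma_t^{-1}$, and back by the flow, we get $\cP\approx\cX$. Likewise $\wt\cP\approx\wt\cX$ for $\wt G$ and $\wt\g$.

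Once Proposition \ref{lin} is proved, Lemma \ref{auto} applies to $\g$, $\cX$ and $\wt\cX$. A map which preserves smooth curves also preserves smooth two-parameter families, by Boman's theorem \cite{KM}. Consequently:
\begin{equation}\label{push}
\text{If $f$ is admissible on $G$ (or $\wt G$), then $\gamma\mapsto f\circ\gamma$ is admissible on $\cP$ (or $\wt\cP$).}
\end{equation}
\end{point}

\section{Proof of Proposition \ref{lin}}

We first show that the tangent vector fields are generated by finitely many analytic ones with flat coefficients. The projection then comes from the Vogt--Wagner theorem, and $P_\theta$ from smoothing the coefficients. The first lemma is a variant of Malgrange's theorem \cite{Mal}. Its proof uses formal division with parameters, as in \cite{BM87}.

\begin{lemma}\label{div}
Let $e_a\colon U_a\to\R^p$ be finitely many definable analytic maps on bounded open sets. Then $\sum_a\F(U_a)e_a$ consists of all $f\in C^\infty(\R^n)^p$ whose Taylor series at each point is a combination, with formal power series as coefficients, of those $e_a$ which are defined at that point. In particular, it is closed.
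\end{lemma}

\begin{proof}
The formal condition is clearly necessary. It is closed by Krull's intersection theorem. We prove that it is sufficient.

Let $S$ be a bounded analytic cell of dimension $d$ which is contained in or disjoint from each $U_a$. After permuting coordinates, $S$ is the graph of a map $\phi$ on a connected open set $O\subseteq\R^d$. Write nearby points as $(x,\phi(x)+y)$. Let $R$ be the integral domain of definable analytic functions on $O$. The expansions in $y$ of the $e_a$ with $S\subseteq U_a$ generate a module $N\subseteq R[[y]]^p$.

Order the monomials $y^\beta\eps_i$, where $(\eps_i)$ is the standard basis, lexicographically by $(|\beta|,i,\beta)$. By Dickson's lemma, there are $g_1,\dots,g_t\in N$ whose lowest monomials divide those of all non-zero elements of $N$, in the sense that each of the latter is a multiple of one of the former. Let $\delta\in R$ be the product of their lowest coefficients. Over $\{\delta\neq0\}$, divide a series $f$ with smooth coefficients by the $g_i$ according to a fixed rule, treating the monomials in increasing order:
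\[f=\sum q_ig_i+r(f).\]
Each coefficient of $q_i$ and $r(f)$ is a fixed finite $R[1/\delta]$-linear combination of coefficients of $f$. If $f\in N$, then $r(f)=0$. Otherwise, stopping at the first term of $r(f)$ and multiplying by a power of $\delta$ would give an element of $N$ contradicting the choice of the $g_i$. It follows that $r(f)=0$ whenever each $f(x,\cdot)$ is an $\R[[y]]$-combination of the $e_a(x,\cdot)$.

Put $Z_n=\bigcup\overline{U_a}$. Given $Z_d$, decompose it into cells as above. Let $Z_{d-1}$ be the closure of the union of the cells of dimension $<d$, the frontiers of the $d$-cells, and the zero sets of their functions $\delta$. Then $\dim Z_{d-1}<d$.

Let $f$ satisfy the formal condition and be flat on $Z_{d-1}$. Let $S$ now be a $d$-cell with $Z_{d-1}$ removed, and shrink $O$ accordingly. As $f$ is flat on $\overline S\setminus S$, \L ojasiewicz's inequality shows that its coefficients in $y$ lie in $\F(O)$. Division therefore gives $f=\sum c_ae_a$ formally along $S$, with $c_a\in\F(O)[[y]]$.

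Borel's theorem realizes $c_a$ by a smooth $\F(O)$-valued function of $y$. Multiply it by a bump function $\chi(y/\rho(x))$, where $\rho$ is a small multiple of a high power of the regularized distance to $\partial O$. By \L ojasiewicz's inequality, we can arrange that the tube $|y|\le\rho(x)$ lies in $U_a$ and misses the closed set $Z_d\setminus S$. All derivatives of $\phi$ and $1/\rho$ grow at most polynomially at $\partial O$. So the resulting function $\wt c_a$ belongs to $\F(U_a)$ and is flat on $Z_d\setminus S$.

Subtracting $\sum\wt c_ae_a$ for each $S$ makes $f$ flat on $Z_d$. After the steps $d=0,\dots,n$, the remainder is zero.
\end{proof}

\begin{point}\label{setup}
We work near $0$ in a chart as in Definition \ref{def}. By \ref{facts}(b), there are a polydisc $\Omega$ centred at $0$ and complex analytic sets $V_d\supseteq S_d\cap\Omega$ of dimension $\le d$, defined near $\overline\Omega$, whose ideal sheaves have finitely many generators there. Let $f_{d\nu}$ be the real and imaginary parts of these generators on the cube $Q=\Omega\cap\R^n$. Let $B$ be a smaller concentric open cube, $A_d=\overline{S_d\cap B}$, and
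\[I_d=\{f\in\F(Q)\colon f|_{A_d}=0\},\qquad \h=\{X\in\F(Q)^n\colon X\text{ is tangent to every }S_d\cap B\}.\]
The set $(S_d\cap B)\setminus\Sing V_d$ is dense in $A_d$, and at its points $T_xV_d=T_xS_d\otimes\C$. Hence $\h$ is the kernel of
\[L\colon\F(Q)^n\to\prod_{d,\nu}C^\infty(A_d),\qquad X\mapsto(Xf_{d\nu}|_{A_d}).\]
\end{point}

The next lemma is a form of the semicoherence of semianalytic sets (cf.\ \cite{Mer}).

\begin{lemma}\label{gen}
Each of $I_d$ and $\h$ has the form $\sum_a\F(U_a)e_a$ of Lemma \ref{div}. Moreover, for some $\alpha\ge1$ and all $i$,
\begin{equation}\label{growth}
|D^ie_a(x)|\le C_i\dist(x,\R^n\setminus U_a)^{-\alpha(i+1)}.
\end{equation}
\end{lemma}

\begin{proof}
Triangulate $\overline\Omega$ compatibly with $\Omega$ and all $V_d$, $\Sing V_d$ and $S_d\cap B$. For an open simplex $\sigma\subseteq\Omega$, let $\Omega_\sigma$ be its open star. Let $V_{d\sigma}$ be the union of the closures in $\Omega_\sigma$ of those connected components $Z$ of $(V_d\setminus\Sing V_d)\cap\Omega_\sigma$ which meet $S_d\cap B$. It is a definable analytic set containing $A_d\cap\Omega_\sigma$. We claim:

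\emph{If $x\in\sigma\cap\R^n$ and a smooth function $f$ vanishes on $A_d$ near $x$, then its Taylor series lies in the completed ideal of $V_{d\sigma}$ at $x$.}

The star is a cone with vertex $x$, and each $Z$ is a union of its simplices. So $Z$ stays connected in a basis of neighbourhoods of $x$, and $\overline Z$ is irreducible at $x$. Let $\mathfrak p$ be its ideal. The completion $\widehat{\mathfrak p}$ is prime of dimension $d$, by the Zariski--Nagata theorem \cite[Chapter III]{Mal}.

The set $Z$ contains a $d$-simplex $\tau\subseteq S_d\cap B$ with $x\in\overline\tau$. Uniformization of $\overline\tau$ gives an analytic germ $\psi\colon(\R^d,0)\to(\overline\tau,x)$ of generic rank $d$. The kernel of $\psi^*$ on complex formal power series is a prime ideal containing $\widehat{\mathfrak p}$. By Noether normalization, its dimension is at least the generic rank of $\psi$. It therefore equals $\widehat{\mathfrak p}$. Since $f\circ\psi=0$, and completion commutes with finite intersections, the claim follows.

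By \ref{facts}(d), the ideal sheaves of the $V_{d\sigma}$ have finitely many definable generators on the members of a finite definable cover of $\Omega_\sigma$. The sheaf of holomorphic vector fields preserving all these ideals is locally the projection of a kernel sheaf, so the same holds for it. Let the $e_a$ be the real and imaginary parts of the respective generators, for all $\sigma$, on the real parts $U_a$ of their domains $\Omega_a$. They vanish on $A_d$ or, respectively, are tangent to all $S_d\cap B$.

The claim shows that the elements of $I_d$ satisfy the formal condition of Lemma \ref{div}. It also shows that the Taylor series of $X\in\h$ at $x\in\sigma$ preserves the completed ideals of the $V_{d\sigma}$. As completion is flat, $X$ satisfies the formal condition too. This proves the first assertion.

Finally, the generators are bounded by a power of $\dist(\cdot,\partial\Omega_a)^{-1}$. On $U_a$, this is in turn bounded by a power of $\dist(\cdot,\R^n\setminus U_a)^{-1}$. Cauchy's estimates give \eqref{growth}.
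\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{lin}]
Fix $p$ and a mollifier $\eta$ supported in the unit ball whose moments of orders $1,\dots,p$ vanish. Put $\eta_\theta=\theta^n\eta(\theta\,\cdot)$. For bounded open $U$, write $d=\dist(\cdot,\R^n\setminus U)$. For $\delta\ge1/\theta$ let
\[T_{\theta,\delta}f=\eta_\theta*(1_{\{d\ge2\delta\}}f).\]
This function is supported in $\{d\ge\delta\}$, and $\|T_{\theta,\delta}f\|_l\le C_l\theta^l\|f\|_0$. Taylor's formula, applied separately on $\{d\ge3\delta\}$ and $\{d\le3\delta\}$, gives $\|f-T_{\theta,1/\theta}f\|_p\le C\theta^{-1}\|f\|_{p+1}$ for $f\in\F(U)$. Thus $\F(U)$ has $(\Omega)$. By Lemma \ref{gen}, so has $\h$.

The preimage of the range of $L$ in $\prod_{d,\nu}\F(Q)$ is $\{(Xf_{d\nu})\colon X\in\F(Q)^n\}+\prod_{d,\nu}I_d$. It is closed by Lemmas \ref{div} and \ref{gen}. So the range of $L$ is closed, and it embeds in $s$ by \ref{facts}(c). By \ref{VW}, $L$ has a continuous linear right inverse $L'$ on its range. Then $P'=1-L'L$ is a projection onto $\h$.

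Cover $\R^n$ by a locally finite family of sets $B$, with projections $P_i'$, and choose $\chi_i$ supported in them with $\sum\chi_i^2=1$. Put
\[PX=\sum_i\chi_iP_i'(\chi_iX).\]
This is an admissible projection onto $\wt\g$. The components of $L(\chi_iX)$ are the restrictions of $X(\chi_if_{d\nu})$ to $A_d$. So (a) holds with the functions $\chi_if_{d\nu}$, for those $i$ such that $\chi_i$ does not vanish identically on $W$.

For (b), it suffices to construct such operators on $\h$, and to apply them to $P_i'(\chi_iX)$ in the formula for $P$. Take $p\ge31\alpha$ and consider the surjection $\prod_a\F(U_a)\to\h$ of Lemma \ref{gen}. Given $X\in\h$, project any preimage onto the orthogonal complement of the kernel in the Sobolev space $H^{p+n}$. The result $(c_a)$ depends linearly on $X$. By the open mapping theorem, $\|c_a\|_p\le C\|X\|_{k_1}$ for some $k_1$. As $(c_a)$ is a $C^p$-limit of preimages, we have $\sum c_ae_a=X$ and $|c_a|\le C\|c_a\|_p\,d^p$, where $d$ refers to $U_a$. Put
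\[\delta=\theta^{-1/\alpha},\qquad P_\theta X=\sum_a(T_{\theta,\delta}c_a)e_a\in\h.\]
By \eqref{growth}, $|D^ie_a|\le C_i\theta^{i+1}$ on $\{d\ge\delta\}$. This gives the first estimate. On the same set $|c_a-T_{\theta,\delta}c_a|\le C\delta^p\|c_a\|_p$, while $|c_ae_a|\le C\delta^{p-\alpha}\|c_a\|_p$ on $\{d<\delta\}$. The error is therefore at most $C\theta\delta^p\|X\|_{k_1}\le C\theta^{-30}\|X\|_{k_1}$.
\end{proof}

\section{Proof of Proposition \ref{con}}

We first contract $g\in\wt G$ near a compact set. An iteration produces $h_j\in\wt G$ whose distance from $\id$ is much smaller than the scale $1/\theta_j$ on which they vary. Such maps are flows up to errors smaller than every power of $1/\theta_j$. Removing these flows gives convergence in $C^\infty$.

\begin{point}
Let $K$ be compact and $W\supseteq K$ be bounded and open. Choose $r>0$ such that the sets $W_j=\{\dist(\cdot,K)<(1+2^{-j})r\}$, $j\in\N_0$, lie in $W$. With $k_1$ from Proposition \ref{lin} and a large number $\theta_0$, put
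\[\mu_j=\theta_j^{k_1},\qquad\theta_{j+1}=\mu_j^5,\qquad N_j=\lfloor\sqrt{\log\theta_j}\rfloor.\]
Let $\chi_j$ be the mollification at scale $1/\theta_j$ of the indicator function of the $2/\theta_j$-neighbourhood of $W_{j+1}$. Then $\|\chi_j\|_i\le C_i\theta_j^i$. The balls of radius $1/\theta_j$ around points of its support lie in $W_j$.

For $h\in\wt G$, define $\Delta f=f\circ h-f$ and $\Lambda_N=\sum_{i=1}^N(-1)^{i-1}\Delta^i/i$. The vector field $\Lambda_N\id$ is an interpolating vector field in the sense of \cite{GV}. Put
\[X_j(h)=\chi_j\Lambda_{N_j}\id,\qquad Y_j(h)=PX_j(h),\qquad R_j(h)=\exp(-Y_j(h))\circ h\in\wt G.\]
We call $h$ \emph{$(j,l)$-small} if $|h-\id|\le\theta_j^{-5}$ and $|D^ih|\le\theta_j^i$ on $W_j$ for $1\le i\le l$.
\end{point}

\begin{lemma}\label{log}
For all $k,q\ge2$ there are $l$ and $\theta_*$, independent of $j$ and $\theta_0$, such that every $(j,l)$-small $h\in\wt G$ with $\theta_j\ge\theta_*$ satisfies
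\[\|X_j(h)\|_i\le\theta_j^{i-2}\ \ (i\le k),\qquad\|X_j(h)-Y_j(h)\|_k\le\theta_j^{-q},\qquad\|R_j(h)-\id\|_{0,W_{j+1}}\le\theta_j^{-q}.\]
\end{lemma}

\begin{proof}
Take $k'\ge k$ from Proposition \ref{lin}(a), and put $m=q+k'+1$ and $l=2(k'+m+2)$. We omit the index $j$, and assume that $\theta$ is so large that $N\ge m$.

Around a point $x$ in the support of $\chi$, use the coordinate $y=\theta(\cdot-x)$. Under this affine change, $\Lambda_N\id$ transforms as a vector field. On the unit ball we have $h=\id+v$ with $\|v\|_0\le\theta^{-4}$ and $\|v\|_l\le2\theta$. Hence $\|v\|_{l/2}\le\eps:=C\theta^{-3/2}$. Let $f$ be one of the $f_\nu$ or a coordinate of $y$; its $y$-derivatives are bounded independently of $\theta$. We claim that
\begin{equation}\label{three}
\Delta^{m+1}f,\qquad\Lambda_mf-(\Lambda_m\id)f,\qquad\exp(-\Lambda_m\id)\circ h-\id
\end{equation}
are $O(\eps^{m+1})$ in $C^{k'}$ on $|y|\le1/2$, and that $\Lambda_m\id$ is $O(\eps)$ there.

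To see this, replace $h$ by $h_s=\id+sv/\eps$, $0\le s\le\eps$. The derivatives of these expressions in $(s,y)$ of order $\le k'+m+1$ are uniformly bounded. Modulo $s^{m+1}$, composition with $h_s$ is a unipotent algebra automorphism, and $\Delta^{m+1}=0$. Its logarithm $\Lambda_m$ is thus a derivation, namely the vector field $\Lambda_m\id$, whose exponential is the automorphism. So the expressions \eqref{three} vanish to order $m$ at $s=0$, and $\Lambda_m\id$ vanishes at $s=0$. Taylor's formula at $s=\eps$ proves the claim.

Each further application of $\Delta$ multiplies the $C^{k'}$-norm by at most a constant and shrinks the radius by at most $\eps$. Hence $(\Lambda_N-\Lambda_m)f$ is $O(C^N\eps^{m+1})$ in $C^{k'}$ on $|y|\le1/4$. For large $\theta$, we have $C^N\le\theta^{1/4}$. Returning to the original coordinates, we obtain for $X=X_j(h)$
\[\|X\|_i\le C\theta^{i-5/2}\ \ (i\le k'),\qquad\|Xf_\nu-\chi\Lambda_Nf_\nu\|_{k'}\le\theta^{k'-m}=\theta^{-q-1},\]
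and $|\exp(-X)\circ h-\id|\le\theta^{-q-1}$ on $W_{j+1}$.

Since $h$ preserves the strata, $\chi\Lambda_Nf_\nu$ vanishes on $S_{d_\nu}$. Proposition \ref{lin}(a) now gives $\|X-PX\|_k\le C\theta^{-q-1}$. The last estimate follows from Gronwall's inequality.
\end{proof}

\begin{lemma}\label{local}
There are $l_1$, $\eps>0$ and a map $H\colon\{g\in\wt G\colon\|g-\id\|_{l_1,W}<\eps\}\to\wt\cP$ with the following properties. Each $H_t(g)$ is supported in $W$, $H_t(\id)=\id$, and $H_1(g)=g$ on $K$. The map $H$ preserves smooth curves, depends only on $g|_W$, and is continuous with respect to the norms $\|\cdot\|_{l,W}$.
\end{lemma}

\begin{proof}
\emph{Step 1: The iteration.} Let $l_0$ be given by Lemma \ref{log} for $k=k_1$ and $q=30k_1$. For $\|g-\id\|_{l_0,W}<\theta_0^{-5}$ define
\[h_0=g,\qquad u_j=P_{\mu_j}X_j(h_j),\qquad h_{j+1}=\exp(-u_j)\circ h_j\in\wt G.\]
Write $\lambda_l(h)=\max_{2\le i\le l}\sup|D^ih|^{1/(i-1)}$, where the supremum is over $W$ for the $h_j$ and over $\R^n$ otherwise. We show by induction that, if $\theta_0$ is large,
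\begin{equation}\label{ind}
|h_j-\id|\le\theta_j^{-5}\text{ on }W_j,\qquad|Dh_j|\le2\text{ on }W,\qquad\lambda_{l_0}(h_j)\le\theta_j.
\end{equation}
Assume this up to $j$, and put $Y_j=Y_j(h_j)$. Lemma \ref{log} gives $\|X_j(h_j)\|_{k_1}\le\mu_j$ and $\|Y_j\|_i\le2\theta_j^{i-2}$ for $i\le k_1$. By Proposition \ref{lin}(b),
\[\|u_j\|_l\le C_l\mu_j^{l+2}\ \text{ for all }l,\qquad\|u_j-Y_j\|_0\le C\mu_j^{-29}.\]
Interpolation yields $\|u_j\|_1\le3/\theta_j$. So $|Dh_{j+1}|\le|Dg|\exp(\sum_i3/\theta_i)\le2$. Comparing $h_{j+1}$ with $R_j(h_j)$ by Gronwall's inequality, we get $|h_{j+1}-\id|\le C\mu_j^{-29}\le\theta_{j+1}^{-5}$ on $W_{j+1}$.

Next, $\lambda_l(u_j)\le C_l\mu_j^4$, since $i+2\le4(i-1)$ for $i\ge2$. After rescaling by $\mu_j^4$, the derivatives of $u_j$ of orders $1,\dots,l$ are bounded, and hence so are those of its flow. Thus $\lambda_l(\exp(-u_j))\le C_l\mu_j^4$. The chain rule gives, for every $l$,
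\[\lambda_l(h_{j+1})\le C_l\max(\lambda_l(h_j),\mu_j^4).\]
The case $l=l_0$ completes the proof of \eqref{ind}. For any $l$, we obtain $\lambda_l(h_{j+1})\le C_l^{j+1}\max(\lambda_l(g),\mu_j^4)$. \emph{So for every $l$, the map $h_j$ is $(j,l)$-small for all large $j$.}

\emph{Step 2: Connecting paths.} Call a sequence \emph{negligible} if it is $O(\theta_j^{-q})$ for every $q$. By Lemma \ref{log}, $r_j=R_j(h_j)$ differs from $\id$ on $W_{j+1}$ by a negligible amount. For $t\in[0,1]$, put
\[h_{j,t}=\exp(-(1-t)Y_j-tu_j)\circ h_j,\qquad\gamma_{j,t}=\exp\big((1-t)Y_{j+1}(r_j)\big)\circ R_{j+1}(h_{j,t}).\]
As $h_{j,0}=r_j$ and $h_{j,1}=h_{j+1}$, the path $\gamma_j$ runs in $\wt G$ from $r_j$ to $r_{j+1}$.

As in Step 1, $|h_{j,t}-\id|\le\theta_{j+1}^{-5}$ and $|Dh_{j,t}|\le2$ on $W_{j+1}$ for all $j$. In particular, all iterates in the construction stay in $W$, so $\gamma_{j,t}|_W$ depends only on $g|_W$. For given $l$ and large $j$, Lemma \ref{log} gives $\|Y_j\|_i\le2\theta_j^{i-2}$ for $i\le l$. The argument of Step 1 then shows that $h_{j,t}$ is $(j+1,l)$-small. Hence $R_{j+1}(h_{j,t})-\id$ is negligible on $W_{j+2}$.

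Moreover, $\|X_{j+1}(r_j)\|_0\le2^{N_{j+1}}\|r_j-\id\|_{0,W_{j+1}}$ is negligible, and $\|X_{j+1}(r_j)\|_k\le\theta_{j+1}^k$ for large $j$. By interpolation and the continuity of $P$, the fields $Y_{j+1}(r_j)$ are negligible in every norm. So $\gamma_{j,t}-\id$ is negligible, uniformly in $t$ and on $W_\infty=\{\dist(\cdot,K)<r\}$. All these estimates are uniform on sets of $g$ on which every $\|g\|_{l,W}$ is bounded.

\emph{Step 3: Derivatives.} Let $g$ depend smoothly on a parameter $s$ in a compact interval. Call a sequence of maps \emph{moderate} if each partial derivative in $(s,t,x)$ is $O(\theta_j^a)$, where $a$ depends on the derivative but not on $j$. This property is preserved by sums, products, composition, $P$ and $P_{\mu_j}$. It is also preserved by forming up to $N_j$ iterates of a map with $|Dh|\le2$, and by forming the flow of a field with $|Du|\le1$. Indeed, each derivative then solves a linear recursion or differential equation whose inhomogeneous term involves only the data and lower derivatives. The propagator is bounded by $2^{N_j}\le\theta_j$, respectively by $e$.

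We show that $h_j|_{W_j}$ is moderate, by induction on the number $p$ of $s$-derivatives. Step 1 is the case $p=0$. Let $p\ge1$, $l\ge k_1$ and $m_j=\|\partial_s^ph_j\|_{l,W_j}$. In the equations just mentioned, the $p$th $s$-derivatives occur linearly, and all other terms are controlled by the induction hypothesis. So there is $a$ such that, for all $j$,
\begin{gather*}
\|\partial_s^pX_j(h_j)\|_l\le\theta_j^a(1+m_j),\qquad\|\partial_s^pu_j\|_l\le\theta_j^a\|\partial_s^pX_j(h_j)\|_l,\\
m_{j+1}\le\theta_j^a(1+m_j+\|\partial_s^pu_j\|_l).
\end{gather*}
Thus $1+m_{j+1}\le\theta_j^{b}(1+m_j)$ for some $b$. Since $\theta_0\cdots\theta_{j-1}\le\theta_j$, we get $m_j=O(\theta_j^{b})$.

It follows that $\gamma_j$ is moderate on $W_\infty$. By Step 2 and interpolation, all $(s,t,x)$-derivatives of $\gamma_j-\id$ are negligible on compact subsets of $W_\infty$. For the $(t,x)$-derivatives, this is again uniform on bounded sets of $g$.

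\emph{Step 4: The path.} Run backwards through $t\mapsto\exp(-tY_0)\circ g$ on $[\frac12,1]$ and through $\gamma_j$ on $[2^{-j-2},2^{-j-1}]$, using affine copies of one parametrization which is constant near the end points. This gives a smooth path $\Gamma_t\in\wt G$, $t>0$, with $\Gamma_t=g$ for $t\ge1$. By Step 3, its restriction to $W_\infty$ extends by $\id$ for $t\le0$ to a map which is smooth in $(s,t,x)$. Each $\gamma_j$ is continuous in $g|_W$ and the estimates are uniform, so this map is continuous in $g|_W$.

Let $\chi$ be a cut-off function which equals $1$ near $K$ and is supported within distance $r/4$ of $K$. Take $g|_W$ so close to $\id$ that all $\Gamma_t$ are $C^1$-close to $\id$ within distance $r/2$ of $K$, and $\chi=1$ on $\Gamma_t(K)$. Then $\chi\cdot(\dot\Gamma_t\circ\Gamma_t^{-1})$ belongs to $\wt\cX$. Its flow $H_t(g)$ agrees with $\Gamma_t$ on $K$ and has the required properties.
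\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{con}]
By \ref{paths}, it suffices to treat $g\in\wt G$ and then to restrict to $M$. For $i\ge0$, let $\gamma^i$ be the path which Lemma \ref{local} assigns to $g$ for the shell $\{i-1\le|x|\le i+2\}$ and its $1$-neighbourhood. For $i\ge1$, let $F_i$ be the map $H_1$ of that lemma for $K=\{||x|-i|\le\frac18\}$ and $W=\{||x|-i|<\frac14\}$. Define
\[H_t(g)=\gamma_t^i\circ F_{i+1}\big((\gamma_t^i)^{-1}\circ\gamma_t^{i+1}\big)\qquad\text{on }\{i\le|x|\le i+1\}.\]
The right-hand side equals $\gamma_t^i$ near $|x|=i$ and $\gamma_t^{i+1}$ near $|x|=i+1$. So the pieces fit together. For $t\ge1$, the argument of $F_{i+1}$ is the identity on the set $W$ belonging to $F_{i+1}$. Hence $H_t(g)=g$ for $t\ge1$.

For $g$ near $\id$, the map $H_t(g)$ is compactly supported and $C^1$-close to $\id$, so it is a diffeomorphism. It maps both $M$ and $\R^n\setminus M$ into themselves. The $i$th piece is admissible by \eqref{push}. It depends on $g$, and imposes smallness conditions on $g$, only on $\{i-2<|x|<i+4\}$. Thus $H$ is defined on a neighbourhood of $\id$ and is admissible.
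\end{proof}

\section{Proof of Theorem \ref{main}}

We show that $G\times\cX$ is locally isomorphic to each of its two factors.

\begin{lemma}\label{sw1}
$G\times\cX\approx\cX$.
\end{lemma}

\begin{proof}
We may replace $\cX$ by $\cP$. Put $t_j=1/(j+2)$ for $j\ge0$. Choose bump functions $0\le\beta_j\le1$ with disjoint supports in $]0,1[$ such that $\beta_j(t_j)=1$ and $\|\beta_j\|_k\le C_k(j+2)^{2k}$. For $a_0,a_1,\ldots\in G$ near $\id$, let $\Sigma(a_0,a_1,\dots)$ be the path which equals $H_{\beta_j(t)}(a_j)$ on the support of $\beta_j$ and $\id$ elsewhere. Its value at $t_j$ is $a_j$.

For $\gamma\in\cP$ near $\id$, the function $(\tau,t)\mapsto H_\tau(\gamma_t)-\id$ is smooth and vanishes for $t\le0$. It depends admissibly on $\gamma$, by \eqref{push}. Its values at $t=t_j$ therefore form a rapidly decreasing sequence, which depends continuously and linearly on the function. Hence the paths $\Sigma(\dots)$ in the following formula lie in $\cP$ and are admissible functions of $(g,\gamma)$:
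\[\gamma'=\Sigma(g,\gamma_{t_0},\gamma_{t_1},\dots)\circ\Sigma(\gamma_{t_0},\gamma_{t_1},\dots)^{-1}\circ\gamma.\]
We have $\gamma'_{t_0}=g$ and $\gamma'_{t_{j+1}}=\gamma_{t_j}$. So $(g,\gamma)\mapsto\gamma'$ has the inverse
\[g=\gamma'_{t_0},\qquad\gamma=\Sigma(\gamma'_{t_1},\gamma'_{t_2},\dots)\circ\Sigma(\gamma'_{t_0},\gamma'_{t_1},\dots)^{-1}\circ\gamma',\]
which is admissible for the same reason.
\end{proof}

\begin{lemma}\label{sw2}
$G\times\cX\approx G$.
\end{lemma}

\begin{proof}
Let $M'$ be the set of non-isolated points of $M$. Elements of $\g$ vanish outside $M'$. Choose a locally finite family of open cubes $B_i$, $i\in J$, each meeting $M'$, and $\chi_i\in C_c^\infty(B_i)$ with $\sum\chi_i^2=1$ on $M'$. Put $T=\bigoplus_{i\in J}s$. The map
\[\cX\to\bigoplus_{i\in J}\F(\,]0,1[\,\times B_i)^n\approx T,\qquad\xi\mapsto(\chi_iE\xi)_i\]
has the admissible left inverse $(w_i)\mapsto(P\sum\chi_iw_i)|_M$. So $\cX\approx pT$ for an admissible linear projection $p$ of $T$.

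The space $\widehat T=\bigoplus_{i\in J}s\widehat\otimes s\approx T$ consists of the rapidly decreasing sequences $(x_m)_{m\ge0}$ in $T$. For $y\in pT$, the formulas
\[z_0=y+(1-p)x_0,\qquad z_m=px_{m-1}+(1-p)x_m\quad(m\ge1)\]
define an admissible map $pT\times\widehat T\to\widehat T$. It has the admissible inverse $y=pz_0$, $x_m=pz_{m+1}+(1-p)z_m$. Thus $T\times\cX\approx T$.

Each $B_i$ contains points near which $M$ is a manifold of some dimension $d_i>0$. Choose pairwise disjoint open subsets $U_i\subseteq B_i\cap M$ of $M$, identified with $\R^{d_i}$, and let $D_i\subseteq U_i$ be the closed unit cubes. Then $\bigoplus_iC^\infty(D_i,\R^{d_i})\approx T$. For $g$ near $\id$, let $\rho(g)=((g-\id)|_{D_i})_i$, computed in these coordinates. For $w=(w_i)$ near $0$, let $\omega(w)\in G$ be $\id+E_iw_i$ on $U_i$ and $\id$ elsewhere, where $E_i$ is an extension operator with fixed compact support.

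Let $G'=\{g\in G\colon g=\id\text{ on all }D_i\}$. The admissible germs $g\mapsto(\omega(\rho(g))^{-1}\circ g,\rho(g))$ and $(g',w)\mapsto\omega(w)\circ g'$ are mutually inverse. Therefore $G\approx G'\times T\approx G'\times T\times\cX\approx G\times\cX$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
\emph{The Lie group structure.} By Lemmas \ref{sw1} and \ref{sw2}, $G\approx\cX$. So there is an admissible homeomorphism $\Phi$ from an open identity neighbourhood $O\subseteq G$ onto an open subset of $\cX$, with admissible inverse $\Psi$. In this chart, multiplication, inversion and each conjugation by an element of $\Diff^\infty(M)$ are admissible. They are therefore smooth near $0$, by Lemma \ref{auto}. By the local description of Lie groups \cite{GN}, $\Diff^\infty(M)$ is a Lie group with chart $\Phi$, after shrinking $O$.

Lemma \ref{auto} also shows that $\Psi$ is smooth as a map to $\cC(M)$. Right translations are diffeomorphisms of $\cC(M)$. Hence the inclusion $\Diff^\infty(M)\to\cC(M)$ is smooth and a topological embedding.

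\emph{The model space.} The differential $\iota=d\Psi(0,\cdot)\colon\cX\to\g$ is continuous and linear. The time-one map $C^\infty([0,1],\g)\to G$ is admissible, so its composition with $\Phi$ is smooth near $0$. Let $\kappa\colon\g\to\cX$ be the differential of this composition at $0$, restricted to constant curves.

Let $c$ be a smooth curve in $G$ with $c_0=\id$ and velocity $\xi$. Then $c_t$ is the time-one map of $\tau\mapsto t\xi_{t\tau}$, so $(\Phi\circ c)'(0)=\kappa(\xi_0)$. Taking $c_t=\Psi(tw)$ and $c_t=\exp(tX)$ shows that $\kappa=\iota^{-1}$. Thus the model space is $\g$.

Let $A(x,X)$ be the right invariant vector field of $X\in\g$ in the chart $\Phi$. It is smooth, and linear in $X$. For every piecewise smooth curve $c$ in $O$ with velocity $\xi$, the curve $x=\Phi\circ c$ satisfies
\begin{equation}\label{int}
x(t)=x(t_0)+\int_{t_0}^tA(x(\tau),\xi_\tau)\,d\tau.
\end{equation}

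\emph{Evolutions.} For $\xi\in L^1([0,1],\g)$, let $\Fl(\xi)$ be the restriction to $M$ of the flow of $E\xi$. Since $\Diff_c(\R^n)$ is $L^1$-regular \cite[Theorem B]{G15}, the map $(\xi,t)\mapsto\Fl_t(\xi)$ is $C^{\infty,0}$ as a map to $\cC(M)$.

Up to a null set, $\xi$ takes values in a Fr\'echet space of fields with fixed compact support; otherwise some continuous seminorm of $\xi$ would not be integrable. So $\xi$ is the $L^1$-limit of a sequence of step functions $\xi_\nu$. The flows of the $E\xi_\nu$ and their inverses preserve the closed set $M$, whence $\Fl_t(\xi)\in G$. As $G$ carries the induced topology, $\Fl(\xi_\nu)\to\Fl(\xi)$ in $C([0,1],G)$.

Locally in $t$, and after a right translation, we can therefore pass to the limit in \eqref{int}. Here we use that the maps $A(x,\cdot)$ are equicontinuous for $x$ in a compact set. So $\Fl(\xi)$ is absolutely continuous in the Lie group and is the right evolution of $\xi$. If $\xi$ is continuous, it is $C^1$.

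\emph{The exponential law.} One direction holds because the inclusion into $\cC(M)$ is smooth. For the other, we prove slightly more: if $g\colon L\times[0,1]\to\Diff^\infty(M)$ is $C^{l,0}$ as a map to $\cC(M)$, then it is $C^{l,0}$.

The assertion is local. So we may assume that $L$ lies in a locally convex space and, after a right translation, that $g$ takes values in $O$. Then $x=\Phi\circ g$ is continuous. Let $l\ge1$. Along a line segment in the interior of $L$, the map $g$ is a $C^1$-curve in $\cC(M)$ whose values preserve the strata. Its velocity is a continuous curve in $\g$, and the curve is a right translate of the flow of this velocity. By \eqref{int}, the directional derivatives of $x$ in $L$ exist and
\[d_1x=A\big(x,\pi(d_1g\circ\Psi(x)^{-1})\big),\qquad\text{where }\pi(w)=(PEw)|_M.\]
The map $(x,w)\mapsto\pi(w\circ\Psi(x)^{-1})$ is admissible and linear in $w$. After shrinking $O$ once more, it is smooth on $\Phi(O)\times C_c^\infty(M,\R^n)$. So the right-hand side is continuous up to the boundary of $L$, and induction on $l$ shows that $x$ is $C^{l,0}$.

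This proves the exponential law. If two manifold structures satisfy it, the identity map is smooth in both directions, which gives uniqueness.

\emph{Regularity.} By what we have just shown, $(\xi,t)\mapsto\Fl_t(\xi)$ is $C^{\infty,0}$ as a map to $G$. By \cite{AS}, $\Fl\colon L^1([0,1],\g)\to C([0,1],G)$ is smooth. In view of \eqref{int}, it is then smooth as a map to the group of absolutely continuous curves (see \cite[Section 5]{G15}). So is the left evolution $\xi\mapsto\Fl(-\xi)^{-1}$. Thus $\Diff^\infty(M)$ is $L^1$-regular.
\end{proof}

\section{Proof of Proposition \ref{sharp}}

In (a) and (b), we find diffeomorphisms $g_j\to\id$ which lie outside the connected component of the identity. The idea of using algebraic relations which exist only at a sequence of parameter values comes from Paw\l ucki's example \cite{Paw}.

\begin{proof}[\bf Proof of (a)]
We use coordinates $(u,\zeta,y,z)$ on $\R\times\mathbb S^1\times\R^3\times\R\subseteq\R^7$, where $\zeta\in\R/2\pi\mathbb Z$, and we take norms over $|u|\le2$, $|y|\le10$. For $j\ge3$, let
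\[R_j(y)=y_3^j-y_1^{j-1}y_2,\qquad F_j(u,\zeta,y)=\eps_j\frac{R_j(y)\sin(n_j\zeta)}{u-1/j}.\]
The substitution $y=(t,te^w,te^{uw})$ turns $R_j$ into $t^j(e^{juw}-e^w)$. It therefore turns $F_j$ into an entire function $F_j^*(u,\zeta,t,w)$.

Put $\Pi=\{0,\frac13,\frac14,\dots\}$. Let $\beta_j(u)$ be a bump function which equals $1$ near $1/j$ and whose support meets $\Pi$ only in $1/j$. Put $b_j(u,\zeta,y)=(u,\zeta+2\pi\beta_j(u)/n_j,y)$. Each $F_i\circ b_j-F_i$ vanishes near $u=1/i$, also for $i=j$, and so is smooth. Choose integers $n_j\ge2$ and numbers $\eps_j>0$ in the order $n_3,\eps_3,n_4,\eps_4,\dots$ such that
\[\|b_j-\id\|_j\le2^{-j},\qquad\|F_i\circ b_j-F_i\|_{\max(i,j)}\le2^{-i-j}.\]
For $i<j$ this requires $n_j$ to be large, and for $i\ge j$ it requires $\eps_i$ to be small. We also take the $\eps_i$ so small that $F^*=\sum F_i^*$ is entire and that $F=\sum F_i$ converges in $C^\infty$ where $u\notin\Pi$. The set
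\[M=\{(u,\zeta,t,te^w,te^{uw},F^*(u,\zeta,t,w))\colon u,t,w\in[0,1],\ \zeta\in\mathbb S^1\}\]
is compact and subanalytic. The diffeomorphisms $g_j=(b_j,\ z+\sum_i(F_i\circ b_j-F_i))$ preserve the dense part of $M$ where $u\notin\Pi$. So they preserve $M$, and $g_j\to\id$.

For $p\in M$, let $\mathcal A_p$ be the ring of formal power series at $p$ modulo the Taylor series of smooth functions vanishing on $M$. Its isomorphism class is invariant under $\Diff^\infty(M)$. If $y\ne0$ or $u\notin\Pi$, then $M$ lies near $p$ in a smooth graph over $(u,\zeta,y)$. So $\mathcal A_p$ has embedding dimension at most $5$.

Now let $p$ lie on the circle $C_j=\{u=1/j,\ y=0,\ z=0\}$. Near $p$, use the coordinates $u'=u-1/j$ and $z'=z-\sum_{i\ne j}F_i$. The function
\[f=u'z'-\eps_jR_j(y)\sin(n_j\zeta)\]
vanishes on $M$. We claim that $\mathcal A_p$ is the quotient by $f$.

Let $\phi$ vanish on $M$. Expand it in $(y,z')$, with coefficients smooth in $(u,\zeta)$. Let $\phi_m$ be the part of weight $m$, where $y$ has weight $1$ and $z'$ has weight $j$. Expansion in $t$ shows that, for $u'\ne0$, the homogeneous polynomial $\phi_m(y,\eps_jR_j(y)\sin(n_j\zeta)/u')$ vanishes at all $y=(1,e^w,e^{uw})$. For irrational $u$, the functions $e^{(b+cu)w}$, $b,c\in\N_0$, are linearly independent. So the polynomial is zero for irrational $u$, and by continuity for all $u'\ne0$. Hence $f$ divides $u'^m\phi_m$. The power series ring is factorial and $u'$ does not divide $f$. So $f$ divides the Taylor series of each $\phi_m$, and hence that of $\phi$. This proves the claim.

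Thus $\mathcal A_p$ has embedding dimension $6$. The codimension of the ideal generated by $f$, its first partial derivatives and $\mathfrak m^j$, where $\mathfrak m$ is the maximal ideal, is an invariant of $\mathcal A_p$. If $\sin(n_j\zeta)=0$ at $p$, this ideal is $(u',z')+\mathfrak m^j$. Otherwise it also contains $y_3^{j-1}$.

Consider the orbit of $p_j=(1/j,0,0,0)$ under the identity component. It is connected and lies in $\{y=0,\ u\in\Pi\}$, hence in $C_j$, hence in the finite set where $\sin(n_j\zeta)=0$. So the identity component fixes $p_j$. But $g_j(p_j)\ne p_j$.
\end{proof}

\begin{proof}[\bf Proof of (b)]
Use polar coordinates $(\vartheta,1+z)$. Let $J_j$ be disjoint open arcs shrinking to a point. Let $a_j(\vartheta)$ be smooth, positive on $J_j$ and zero elsewhere, and let $\tau_j$ be a primitive of $1/a_j$ on $J_j$. Take a cut-off function $\chi$ supported in $|z|<1/2$ and equal to $1$ for $|z|\le1/4$, and put
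\[Y_j=\chi(z)(a_j\partial_\vartheta+3a_j'z\partial_z).\]
Choose $\delta_j>0$ such that $g_j=\exp(\delta_jY_j)\to\id$. The function $\psi_j=a_j^3|\sin(\pi\tau_j/\delta_j)|^3$, extended by zero, is $C^2$, because $\psi_j''=O(a_j)$. For small $\eps_j>0$, the curve $z=\sum\eps_j\psi_j(\vartheta)$ has positive curvature, so it bounds a convex body $M$.

Along the flow lines of $Y_j$ starting on this curve over $J_j$, the function $z/a_j^3$ is constant and $\tau_j$ grows at unit speed. Hence $g_j(M)=M$. The points at which $\partial M$ is not $C^\infty$ form a countable set invariant under $\Diff^\infty(M)$. So the identity component fixes each of them. But $g_j$ moves those with $\tau_j\in\delta_j\mathbb Z$.
\end{proof}

\begin{proof}[\bf Proof of (c)]
Let $h(x)=|x|^{k+1/2}$ and $M=\{h(x)\le y\le1\}$. Take a bump function $\beta$ with small support and $\beta(0)\ne0$. Conjugate the flow of $\beta\partial_x$ by the $C^k$-diffeomorphism $(x,y)\mapsto(x,y+h(x))$. This gives a $C^{0,k}$-path in $\Diff^k(M)$ which starts at $\id$ and moves the origin. If a manifold structure as in (c) existed, there would also be a $C^{1,k}$-path $g_t$ with these properties.

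Its velocity $(a,b)=\dot g_t\circ g_t^{-1}$ is $C^k$ and tangent to the lower boundary, so $b(x,h(x))=h'(x)\,a(x,h(x))$. As $h'$ is not $C^k$ near $0$, this forces $a(0)=0$ and $b(0)=0$. The velocity is uniformly Lipschitz, so $g_t(0)=0$ for all $t$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} Alzaareer, H. and A. Schmeding, \emph{Differentiable mappings on products with different degrees of differentiability in the two factors}, Expo. Math. \textbf{33} (2015), 184--222.

\bibitem{BBT} Bakker, B., Y. Brunebarbe and J. Tsimerman, \emph{o-minimal GAGA and a conjecture of Griffiths}, Invent. Math. \textbf{232} (2023), 163--228.

\bibitem{BM87} Bierstone, E. and P. D. Milman, \emph{Relations among analytic functions I, II}, Ann. Inst. Fourier \textbf{37} (1987), no.~1, 187--239; no.~2, 49--77.

\bibitem{BM88} Bierstone, E. and P. D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

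\bibitem{BS} Bierstone, E. and G. W. Schwarz, \emph{Continuous linear division and extension of $C^\infty$ functions}, Duke Math. J. \textbf{50} (1983), 233--271.

\bibitem{DM} van den Dries, L. and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem{GV} Gelfreich, V. and A. Vieiro, \emph{Interpolating vector fields for near identity maps and averaging}, Nonlinearity \textbf{31} (2018), 4263--4289; for forward differences see also arXiv:2411.03188.

\bibitem{G03} Gl\"ockner, H., \emph{Lie groups of measurable mappings}, Canad. J. Math. \textbf{55} (2003), 969--999.

\bibitem{G15} Gl\"ockner, H., \emph{Measurable regularity properties of infinite-dimensional Lie groups}, preprint, arXiv:1601.02568.

\bibitem{G} Gl\"ockner, H., \emph{Diffeomorphism groups of convex polytopes}, J. Convex Anal. \textbf{30} (2023), 343--358.

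\bibitem{GN2} Gl\"ockner, H. and K.-H. Neeb, \emph{Diffeomorphism groups of compact convex sets}, Indag. Math. \textbf{28} (2017), 760--783.

\bibitem{GN} Gl\"ockner, H. and K.-H. Neeb, ``Infinite-Dimensional Lie Groups'', 2026, arXiv:2602.12362.

\bibitem{Ham} Hamilton, R. S., \emph{The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. \textbf{7} (1982), 65--222.

\bibitem{J} Jakob, J., \emph{Diffeomorphism groups of compact locally polyhedral manifolds}, preprint, 2026, arXiv:2606.14423.

\bibitem{KM} Kriegl, A. and P. W. Michor, ``The Convenient Setting of Global Analysis'', AMS, Providence, 1997.

\bibitem{Loj} \L ojasiewicz, S., ``Ensembles semi-analytiques'', IH\'ES, Bures-sur-Yvette, 1965.

\bibitem{Mal} Malgrange, B., ``Ideals of Differentiable Functions'', Oxford University Press, 1966.

\bibitem{MV} Meise, R. and D. Vogt, ``Introduction to Functional Analysis'', Clarendon Press, Oxford, 1997.

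\bibitem{Mer} Merrien, J., \emph{Faisceaux analytiques semi-coh\'erents}, Ann. Inst. Fourier \textbf{30} (1980), no.~4, 165--219.

\bibitem{Michor} Michor, P. W., \emph{Manifolds of mappings for continuum mechanics}, arXiv:1909.00445.

\bibitem{Milnor} Milnor, J., \emph{Remarks on infinite-dimensional Lie groups}, pp.~1007--1057 in: ``Relativit\'e, groupes et topologie II'', North Holland, Amsterdam, 1984.

\bibitem{Paw} Paw\l ucki, W., \emph{On relations among analytic functions and geometry of subanalytic sets}, Bull. Polish Acad. Sci. Math. \textbf{37} (1989), 117--125.

\bibitem{PS} Peterzil, Y. and S. Starchenko, \emph{Complex analytic geometry in a nonstandard setting}, pp.~117--165 in: ``Model Theory with Applications to Algebra and Analysis'', Vol.~1, Cambridge University Press, 2008.

\bibitem{Tamm} Tamm, M., \emph{Subanalytic sets in the calculus of variation}, Acta Math. \textbf{146} (1981), 167--199.

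\bibitem{VW} Vogt, D. and M. J. Wagner, \emph{Charakterisierung der Quotientenr\"aume von $s$ und eine Vermutung von Martineau}, Studia Math. \textbf{67} (1980), 225--240.

\end{thebibliography}
\end{document}
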